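\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\GS}{\mathtt{GS}_{\mathsf{LZ77}}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{A Short Proof of Tight Bounds on the Sensitivity of LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blocki, Lee, and Yepes-Garcia (TCC 2025) proved that changing one character of a string of length $n$ changes the length of its LZ77 compression by $\bigO(W^{2/3}\log n)$ bits, where $W$ is the window size. They also proved that the change can be $\Omega(n^{2/3}\log^{1/3}n)$ when $W=n$. We give a short, self-contained proof of both bounds. It rests on one fact: the number of LZ77 blocks is the maximum number of disjoint intervals that cannot be copied from the window. With this fact we never have to align two parsings or work out the parsing of an example. The proof covers all window sizes, with or without self-referencing, and it closes the gap between the two bounds: over every alphabet with at least two characters, the largest change is $(\frac12+o(1))(3W)^{2/3}$ blocks.
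\end{abstract}

\section{Introduction}

Encryption does not hide the length of a message. If the message was compressed first, that length depends on its content. Blocki, Lee, and Yepes-Garcia~\cite{BLY25} showed that random padding makes this leakage differentially private. The padding they need is proportional to the \emph{global sensitivity} of the compressor, which is the largest change in output length that one substitution can cause. Their main theorem says that LZ77~\cite{ZL77} has global sensitivity $\bigO(W^{2/3}\log n)$, and that for $W=n$ it has global sensitivity $\Omega(n^{2/3}\log^{1/3}n)$ over a five-letter alphabet.

Their proof follows two runs of LZ77 block by block. The upper bound begins with a case analysis showing that at most two blocks of one run start inside any block of the other. It then counts the blocks where two do start, with further arguments for bounded windows and for self-referencing. The lower bound traces both runs on a pair of strings and accounts for a family of exceptional blocks.

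The shortest treatment we know of is by Fujie et al.~\cite{FSNI25}. It has no sliding window, and its upper bound imports a similar case analysis from Akagi et al.~\cite{AFI23}. Its lower bound uses $\Theta(n^{2/3})$ different characters, so it does not give the theorem for a fixed alphabet. This suggests a question:
\begin{quote}
\emph{Can both bounds be proved, over a fixed alphabet, without tracking where the blocks of the two runs fall?}
\end{quote}

\paragraph*{Notations.}
An \emph{interval} is a nonempty set $I=[s,f]$ of consecutive positions in $[n]=\{1,\ldots,n\}$. Its length is $|I|$, and $I-d$ means $[s-d,f-d]$. For $w\in\Sigma^n$, the substring on $I$ is $w[I]$ or $w[s,f]$. We write $w\sim w'$ if $w$ and $w'$ have equal length and differ in exactly one position. Concatenation is written as a product, and logarithms are to base $2$.

\subsection{Our Contributions}

We answer the question positively, and the resulting bounds agree even in the leading constant.

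\begin{theorem}[informal]
Fix an alphabet with at least two characters. With or without self-referencing, LZ77 with window size $W\le n$ has global sensitivity $\bigO(W^{2/3}\log n)$. As $W\to\infty$, its global sensitivity is $(1+o(1))(3W)^{2/3}\log n$. (See Theorems~\ref{thm:upper} and~\ref{thm:lower}.)
\end{theorem}

Call an interval \emph{new} if its content cannot be copied from the window. The number of blocks is the maximum number of disjoint new intervals (Lemma~\ref{lem:pack}). This lemma is the only tool we use.

For the upper bound, the blocks of $w'$ are disjoint and new in $w'$, so it is enough to show that nearly all of them are also new in $w$. With at most one exception, the others spell distinct substrings of $w$ that cover the edited position. Only $\bigO(W^{2/3})$ such strings fit in a window.

For the lower bound, we concatenate $\Theta(W^{2/3})$ short records. In $w$, two positions per record meet all new intervals. In $w'$, each record contains three disjoint new intervals.

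\subsection{Related Work}

Akagi et al.~\cite{AFI23} studied the sensitivity of many compressors and showed that one edit at most doubles the number of LZ77 blocks. The exponent $2/3$ already appears in a report of Castelli and Lastras-Monta\~no~\cite{CL}. Its abstract states bounds of this order for LZ77-like parsings, with a lower bound that needs a growing alphabet. Fujie et al.~\cite{FSNI25} obtained $\Theta(n^{2/3})$ blocks for several LZ variants, independently of~\cite{BLY25}. Multiple edits are treated by Bathie et al.~\cite{BHLZ26}, Inenaga~\cite{Ine26}, and Blocki and Lee~\cite{BL26}.

Several of our ingredients are borrowed. Lemma~\ref{lem:pack} is the classical equality of the packing and piercing numbers of a family of intervals, usually attributed to Gallai, applied to LZ77. It is a dual form of the optimality of greedy parsing~\cite{LZ76}, and counting leftmost occurrences is a standard way to lower bound the number of blocks (see, e.g.,~\cite{KKNPS17}). Two further ideas appear in both~\cite{BLY25} and~\cite{FSNI25}: counting the distinct substrings that cover the edit, and listing such substrings by increasing length to get a hard example. Examples built from two runs around an edited center appear in~\cite{BHLZ26}.

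We add two things. The first is to use the blocks of one string as a packing for the other, which removes the case analysis. The second is a separator $2uu2$, which does the work of the fresh characters of~\cite{FSNI25} within a fixed alphabet. No result from the cited papers is used in the proofs below.

\section{Preliminaries}

\paragraph*{LZ77 Compression Scheme.}
We use the model of~\cite{BLY25}. Fix $1\le W\le n$ and $w\in\Sigma^n$, and suppose that the positions before $s$ have been encoded. LZ77 finds the longest prefix of $w[s,n-1]$, possibly empty, that occurs in the window $w[\max\{1,s-W\},s-1]$. If this prefix has length $\ell$, the algorithm outputs the position of the occurrence, the number $\ell$, and the character $w[s+\ell]$. It then continues from $s+\ell+1$. We call the interval $[s,s+\ell]$ a \emph{block} and write $t(w)$ for the number of blocks.\footnote{Stopping matches at $n-1$ gives the last block a final character. Allowing them to reach $n$ would not change $t(w)$.} With \emph{self-referencing}, the occurrence only has to start in the window.

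\paragraph*{Global Sensitivity.}
Every block is encoded with $b=2\lceil\log n\rceil+\lceil\log|\Sigma|\rceil$ bits. The global sensitivity of LZ77 is therefore
\[
\GS=b\cdot\max_{w\sim w'\in\Sigma^n}|t(w')-t(w)|.
\]

\begin{definition}[Old/New Intervals]
An interval $I=[s,f]$ is \emph{old in $w$} if $f<n$ and $w[I]=w[I-d]$ for some $d$ with $|I|\le d\le\min\{W,s-1\}$. We then call $I-d$ a \emph{source} of $I$. Otherwise $I$ is \emph{new in $w$}. With self-referencing, the condition $|I|\le d$ is replaced by $1\le d$.
\end{definition}

Thus $[s,f]$ is old exactly when LZ77 may copy it at position $s$. A subinterval of an old interval is old, with the same $d$. The block starting at $s$ is the shortest new interval starting at $s$. All that follows holds verbatim for both variants of LZ77.

\begin{lemma}\label{lem:pack}
The maximum number of pairwise disjoint intervals that are new in $w$ is $t(w)$.
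\end{lemma}

\begin{proof}
The blocks are $t(w)$ disjoint new intervals. Conversely, suppose that an interval does not contain the last position of any block. Then it lies in the copied part of a single block, so it is old. Hence every new interval contains the last position of a block, and disjoint intervals contain different such positions. \qed
\end{proof}

\section{Upper Bound for the Global Sensitivity of LZ77}

Let $w\sim w'$ differ at position $j$. Call a block of $w'$ \emph{lost} if, as an interval, it is old in $w$. The other blocks of $w'$ are disjoint and new in $w$, so Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:lost}
t(w')-t(w)\le\text{the number of lost blocks}.
\end{equation}

\begin{lemma}\label{lem:lost}
The lost blocks that do not contain $j$ all start in $[j+1,j+W]$. For each $\ell$, at most $\ell$ of them have length $\ell$.
\end{lemma}

\begin{proof}
Let $I$ be such a block, and let $I-d$ be a source of $I$ in $w$. Then $w'[I]=w[I]=w[I-d]$. The source contains $j$, since otherwise it would also be a source of $I$ in $w'$, where $I$ is new. So $I$ contains $j+d$ but not $j$, and hence it starts in $[j+1,j+W]$.

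No two of these blocks spell the same string in $w'$. Indeed, they are disjoint, they start less than $W$ apart, and they avoid position $n$ because they are old in $w$. If two spelled the same string, the earlier would be a source of the later in $w'$. Finally, each one spells $w[J]$ for an interval $J$ containing $j$, and at most $\ell$ intervals of length $\ell$ contain $j$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For every alphabet and all $1\le W\le n$,
\[
\GS\le\Big(\tfrac12(3W)^{2/3}+\tfrac13(3W)^{1/3}+2\Big)\,b .
\]
If $W=n$, the term $2$ can be replaced by $1$.
\end{theorem}

\begin{proof}
Discard any lost block that contains $j$ or $j+W+1$. This removes at most two blocks, and at most one if $W=n$. By Lemma~\ref{lem:lost}, the remaining lost blocks $I_1,\ldots,I_m$ lie in $[j+1,j+W]$, and at most $\ell$ of them have length $\ell$. So for every integer $k\ge1$,
\[
km-W\le\sum_{i=1}^m\big(k-|I_i|\big)\le\sum_{\ell=1}^k\ell(k-\ell)=\frac{k^3-k}{6}.
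\]
Put $x=(3W)^{1/3}$ and $k=\lceil x\rceil$. Then
\[
m\le\frac Wk+\frac{k^2-1}{6}\le\frac{x^2}{3}+\frac{x^2+2x}{6}=\frac{x^2}{2}+\frac x3 .
\]
The theorem follows from~\eqref{eq:lost} and the symmetry between $w$ and $w'$. \qed
\end{proof}

For comparison, \cite{BLY25} bounds $\GS/b$ by $\frac12(3n)^{2/3}+\frac12(3n)^{1/3}+1$ when $W=n$, and by $\frac12(9W)^{2/3}+\frac12(9W)^{1/3}+3$ in general. With self-referencing, each of these bounds is larger by $2$. Theorem~\ref{thm:upper} implies all four.

\section{Lower Bound for the Global Sensitivity of LZ77}

We work over $\{0,1,2\}$, which is enough for the five-letter theorem of~\cite{BLY25}. Section~\ref{sec:binary} adds the binary case.

\subsection{String Construction}

Let $k\ge2$ and $N=\binom k2$.
\begin{enumerate}
\item Let $X_1,\ldots,X_N$ be the strings $0^p\,2\,0^q$ with $p,q\ge1$ and $p+q\le k$, listed by nondecreasing length. Then $X_i$ is not a substring of $X_h$ for any $h<i$.
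\item Let $u_1,\ldots,u_N$ be distinct binary strings of length $L=\lceil\log N\rceil+2$ that begin and end with $1$.
\item Define $w=P\,2\,S$ and $w'=P\,0\,S$, where
\[
P=0^e\,\Big(\prod_{i=1}^N u_iu_i\Big)\,0^k,
\qquad
S=0^k\,\Big(\prod_{i=1}^N 2\,u_iu_i\,2\,X_i\Big)\,2 .
\]
\end{enumerate}
We call $2\,u_iu_i\,2\,X_i$ the $i$th \emph{record}. Without the padding $0^e$, both strings have length
\begin{equation}\label{eq:length}
M(k)=(4L+2)N+2k+2+\sum_{\ell=3}^{k+1}\ell(\ell-2)=\frac{k^3}{3}+\bigO(k^2\log k).
\end{equation}
We assume $M(k)\le W$ and set $e=n-M(k)$. Then $w\sim w'$ have length $n$.

\subsection{Analyzing the Sensitivity of the Construction}

\begin{lemma}\label{lem:gap}
The strings above satisfy $t(w')-t(w)\ge N-1$.
\end{lemma}

\begin{proof}
An interval inside the common prefix $P$ is new in $w$ if and only if it is new in $w'$. Let $\nu$ be the maximum number of disjoint new intervals inside $P$.

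\medskip\noindent\emph{The string $w$.}
Mark the edited position, the last position, and the two $2$'s that enclose $u_iu_i$ in each record. These $2N+2$ marks cut the part of $w$ after $P$ into the pieces $0^k$, $u_iu_i$, and $X_i$. Each piece has an earlier, disjoint copy outside the padding: $0^k$ and $u_iu_i$ occur in $P$, and $X_i$ occurs in the string $0^k\,2\,0^k$ around the edit. Since $M(k)\le W$, all pieces are old. So every new interval lies inside $P$ or contains a mark, and Lemma~\ref{lem:pack} gives
\[
t(w)\le\nu+2N+2 .
\]

\noindent\emph{The string $w'$.}
Split the $i$th record into the three parts
\[
\underline{\,2\,u_i\,}\quad\underline{\,u_i\,2\,}\quad\underline{\,X_i\,}.
\]
We claim that each part is the leftmost occurrence of its string in $w'$. Apart from the last character, every $2$ in $w'$ lies in some record $h$. Its neighbors tell us which $2$ of the record it is: we see $021$ just before $u_hu_h$, $120$ just after it, and $020$ inside $X_h$.
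\begin{itemize}
\item An occurrence of $2u_i$ begins with $21$, so it is the first part of some record $h$. Then $u_h=u_i$, so $h=i$.
\item An occurrence of $u_i2$ ends with $12$, so it is the second part of some record $h$. Again $h=i$.
\item An occurrence of $X_i$ contains $020$, so its only $2$ is that of some $X_h$. Since $X_h$ is enclosed by $2$'s, the occurrence lies within $X_h$. Hence $h\ge i$.
\end{itemize}
This proves the claim, so the $3N$ parts are new. They are disjoint from each other, from $P$, and from the new interval $[n,n]$. Lemma~\ref{lem:pack} gives
\[
t(w')\ge\nu+3N+1 .
\]
Subtracting the two bounds proves the lemma. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $|\Sigma|\ge2$. For all sufficiently large $W$ and all $n\ge W$,
\[
\GS\ge\Big(\tfrac12(3W)^{2/3}-\bigO(W^{1/3}\log W)\Big)\,b ,
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
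Suppose $|\Sigma|\ge3$; the case $|\Sigma|=2$ is in Section~\ref{sec:binary}. Take the largest $k$ with $M(k)\le W$. By~\eqref{eq:length}, $3W<3M(k+1)\le(k+\bigO(\log k))^3$, so $k\ge(3W)^{1/3}-\bigO(\log W)$. By Lemma~\ref{lem:gap},
\[
\GS/b\ge\binom k2-1\ge\tfrac12(3W)^{2/3}-\bigO(W^{1/3}\log W),
\]
as claimed. \qed
\end{proof}

For $W=n$ this gives $\GS\ge(1-o(1))(3n)^{2/3}\log n$. For every sufficiently large $n$, that exceeds the bound $4^{-1/3}n^{2/3}\log^{1/3}n$ of~\cite{BLY25}.\footnote{Some restriction on $n$ is unavoidable. For $n=2$ every string has two blocks, so $\GS=0$.} The proof of their main theorem is now complete.

\subsection{Binary Alphabet}\label{sec:binary}

The same argument works over $\{0,1\}$ after a change of labels. Form $v_i$ from the $\lceil\log(N+1)\rceil$-bit expansion of $i$ by putting a $0$ before each bit and one more $0$ at the end. The strings $v_1,\ldots,v_N$ are distinct and of equal length. Each begins and ends with $0$, contains a $1$, and does not contain $11$. Let $Y_i=11\,v_iv_i\,11$ and $r=|Y_i|=\bigO(\log k)$. For $X_i=0^p\,2\,0^q$, let $Z_i=0^{p+r}\,1\,0^{q+r}$. Define $w=P\,1\,S$ and $w'=P\,0\,S$, where now
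\[
P=0^e\,\Big(\prod_{i=1}^N Y_i\,0\Big)\,0^{k+r},
\qquad
S=0^{k+r}\,\Big(\prod_{i=1}^N 1\,Y_i\,1\,Z_i\Big)\,1 .
\]
The unpadded length is still $k^3/3+\bigO(k^2\log k)$, so it suffices to check Lemma~\ref{lem:gap}.

In $w$, mark the edited position, the last position, and the two $1$'s that enclose each $Y_i$ in $S$. The pieces $0^{k+r}$, $Y_i$, and $Z_i$ are old as before, so $t(w)\le\nu+2N+2$.

In $w'$, split the $i$th record into $111v_i$, $v_i111$, and $Z_i$. The string $111$ occurs only at the two ends of each $1\,Y_h\,1$ in $S$. There it has $v_h$ on the inner side and $0^r$ on the outer side. Since $v_i$ contains a $1$ and $|v_i|\le r$, each of $111v_i$ and $v_i111$ occurs only once.

Now consider an occurrence of $Z_i$. Its $1$ has more than $r$ zeros on each side, so it is not the last character of $w'$, and it is neither inside nor next to a copy of any $Y_h$. It is therefore the $1$ of some $Z_h$. Since $Z_h$ is enclosed by $1$'s, the occurrence lies within $Z_h$, and $h\ge i$. So all $3N$ parts are new, and $t(w')\ge\nu+3N+1$. This proves Theorem~\ref{thm:lower} for $|\Sigma|=2$.

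\end{document}
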